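\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{\textbf{Question}}
\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\E}{\mathrel{E}}
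\newcommand{\UU}{\mathbb{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{The Strong Taylor Conjecture for Stable and Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chromatic number; shift graphs; stable graphs; simple graphs; Taylor's conjecture; Erd\H{o}s cardinals}
\subjclass[2020]{03C45; 05C15; 05C63; 03E55}

\begin{abstract}
Let $G$ be a graph of uncountable chromatic number. The strong Taylor conjecture, which is false in general, predicts that $G$ contains every finite subgraph of some shift graph. We prove it whenever the theory of $G$ is stable or supersimple. If the theory is simple, the conclusion holds once $\chi(G)>\beth_2(\aleph_0)$, but the conjecture itself depends on large cardinals: the existence of a simple counterexample is equiconsistent with an $\omega$-Erd\H{o}s cardinal. For NIP graphs no lower bound on the chromatic number suffices.
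\end{abstract}

\maketitle

\section{Introduction}
A coloring of a graph $G$ assigns different colors to adjacent vertices, and the chromatic number $\chi(G)$ is the least number of colors with which this can be done.

An old problem asks which finite subgraphs must appear when $\chi(G)$ is uncountable. The standard examples are the shift graphs $\Sh_n(\kappa)$ of Erd\H{o}s and Hajnal \cite{EH}, in which $(\alpha_0,\dots,\alpha_{n-1})$ is joined to $(\alpha_1,\dots,\alpha_n)$ whenever $\alpha_0<\dots<\alpha_n<\kappa$. Their chromatic numbers are unbounded as $\kappa$ grows, while their finite subgraphs stay the same. Call a graph \emph{shift-rich} if, for some $n\geq1$, it contains every finite subgraph of $\Sh_n(\omega)$. The \emph{strong Taylor conjecture}, proposed by Taylor \cite{Tay70} and by Erd\H{o}s, Hajnal and Shelah \cite[Problem 2]{EHS}, says that every graph of uncountable chromatic number is shift-rich. It implies \emph{Taylor's conjecture} \cite{Tay71}, that every such graph shares its finite subgraphs with graphs of arbitrarily large chromatic number.

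Hajnal and Komj\'ath \cite{HK} refuted the strong conjecture. Halevi, Kaplan and Shelah then asked whether it survives for graphs whose first order theory is tame. They proved it for $\omega$-stable graphs \cite{HKS1}. They reached the same conclusion for superstable graphs with $\chi(G)>2^{\aleph_0}$ \cite{HKS1}, and for stable graphs with $\chi(G)>\beth_2(\aleph_0)$ \cite{HKS2}. For graphs with a simple theory they found arbitrarily large finite cliques under the size restriction $|G|\leq 2^\mu$, $\chi(G)>\mu$ \cite{HKS3}. Related results on graphs of $U$-rank one and on graphs definable in a pure set appear in \cite{KNT} and \cite{ABHSZ}. The following questions come from the introduction of \cite{HKS1} and the end of \cite{HKS3}.

\begin{question}\label{Q:main}
Is every stable graph of uncountable chromatic number shift-rich? What happens for simple graphs, and for NIP graphs?
\end{question}

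We answer all three. The answer for simple graphs involves the following property of cardinals.

\begin{definition}\label{D:long}
A partial injection $f$ \emph{has long orbits in} a set $Z$ if for every $k<\omega$ there are distinct $x_0,\dots,x_k\in Z$ with $f(x_i)=x_{i+1}$ for all $i<k$. Otherwise $f$ is \emph{bounded on} $Z$. A cardinal $\lambda$ has the \emph{long orbit property} if every structure with universe $\lambda$ in a countable relational language has a partial automorphism with long orbits in $\lambda$.
\end{definition}

\begin{maintheorem}[Propositions \ref{P:beth2}, \ref{P:simple-aleph1}, \ref{P:stable} and \ref{P:NIP}, Corollary \ref{C:equivalence}]\leavevmode
\begin{enumerate}
\item If $\Th(G)$ is stable or supersimple and $\chi(G)>\aleph_0$, then $G$ is shift-rich.
\item If $\Th(G)$ is simple and $\chi(G)>\beth_2(\aleph_0)$, then $G$ is shift-rich.
\item The strong Taylor conjecture fails for some graph with a simple theory if and only if some cardinal has the long orbit property. This is the case if there is an $\omega$-Erd\H{o}s cardinal, and it implies that there is one in the constructible universe $\mathbf L$.
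\item There are NIP graphs of arbitrarily large chromatic number which are not shift-rich. They can be chosen with a stable edge relation.
\end{enumerate}
\end{maintheorem}

By (3), the strong Taylor conjecture for simple graphs is consistent relative to ZFC, and its negation is equiconsistent with an $\omega$-Erd\H{o}s cardinal. By (4), stability of the edge relation cannot replace stability of the theory in (1), although it suffices for the clique theorem of \cite{HKS3}.

Our starting point is a device from \cite{HKS3}. In a suitable Skolemization of a simple graph, the Skolem hulls of two vertices are independent over their intersection. An edge between two vertices of the same type gives an isomorphism $\sigma$ between their hulls. In \cite{HKS3} the size restriction is used to make $\sigma$ fix the intersection pointwise, and this yields cliques. We show that it is enough for $\sigma$ to have bounded orbits: the independence theorem, applied along trees, then produces a shift graph. Everything else concerns long orbits. In a stable theory they can be cut short without losing the edge. In a simple theory this may be impossible, and one is left with the set-theoretic question of whether they can be avoided.

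\subsection{Organization of the paper}
Section \ref{S:prelim} collects background. The positive results are proved in Section \ref{S:finding}. Section \ref{S:counter} constructs the simple counterexample and determines the strength of the long orbit property. Section \ref{S:spectrum} states the results in terms of the chromatic spectrum. The NIP example is in Appendix \ref{A:NIP}.

\section{Preliminaries}\label{S:prelim}
We write $AB$ for $A\cup B$, and $a\in A$ when all entries of the tuple $a$ lie in $A$. A graph is called stable, simple, etc.\ if its complete theory in the language $\LL=\{E\}$ is.

\subsection{Stability and Simplicity}
We work in a monster model $\UU$ of a countable complete theory $T$. In a simple theory, non-forking independence $\ind$ satisfies invariance, symmetry, monotonicity, base monotonicity, transitivity, extension and finite character, and we use these freely; see \cite[Chapter 7]{TZ}. For every finite tuple $a$ and set $B$ there is a countable $B_0\subseteq B$ with $a\ind_{B_0}B$ (local character). The theory is \emph{supersimple} if $B_0$ can always be taken finite.

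Call a small set $P\subseteq\UU^{eq}$ a \emph{base} if the independence theorem holds over it. That is, if $R_0,\dots,R_k\supseteq P$ are independent over $P$, and $p_i\in S(R_i)$ are non-forking extensions of one type over $P$ (possibly in infinitely many variables), then $\bigcup_i p_i$ extends to a complete type over $\bigcup_iR_i$ which does not fork over $P$.

\begin{fact}\label{F:simple}\leavevmode
\begin{enumerate}
\item \cite{KP} In a simple theory every model is a base.
\item \cite{KP,BPW} In a supersimple theory every $\acl^{eq}$-closed set is a base.
\item \cite{KP} A complete theory is simple if it admits an invariant ternary relation satisfying symmetry, transitivity (in both directions), extension, finite character, local character and the independence theorem over models.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Chapter 8]{TZ}}]\label{F:stable}
Let $T$ be stable and let $\varphi(x,y)$ be a formula.
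\begin{enumerate}
\item If $M$ is a model then $\tp_\varphi(a/M)$ is defined by a formula over $M$. If $M\subseteq B$ and $a\ind_MB$, then any such formula also defines $\tp_\varphi(a/B)$.
\item For some $k$ there are no tuples $\langle a_\eta:\eta\in2^k\rangle$ and $\langle b_\nu:\nu\in2^{<k}\rangle$ such that $\varphi(a_\eta,b_{\eta\res j})\iff\eta(j)=1$ for all $\eta\in 2^k$ and $j<k$.
\end{enumerate}
\end{fact}

The next lemma is standard; compare \cite[Lemma 3.1]{HKS3}. For a family of sets $\langle X_j:j\in J\rangle$ and $U\subseteq J$, put $X_U=\bigcup_{j\in U}X_j$.

\begin{lemma}\label{L:system}
Let $T$ be simple and let $J$ be well-ordered. Suppose that for each $j\in J$ we are given a set $J_j$ of predecessors of $j$ with $X_j\ind_{X_{J_j}}X_{<j}$. Call $U\subseteq J$ closed if $J_j\subseteq U$ for all $j\in U$. Then $X_U\ind_{X_{U\cap W}}X_W$ for all closed $U,W$.
\end{lemma}
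\begin{proof}
We prove the statement for the traces of $U$ and $W$ on each initial segment of $J$, by induction. At a limit stage, a formula witnessing dependence would already witness it at an earlier stage. Suppose that the statement holds for the traces $U',W'$ below $j$, and that $j\in U$, say. As $J_j\subseteq U'$ we have $X_j\ind_{X_{U'}}X_{W'}$, so $X_{U'}X_j\ind_{X_{U'\cap W'}}X_{W'}$ by transitivity. This is what we need if $j\notin W$. If $j\in W$, move $X_j$ into the base.
\end{proof}

\subsection{Graph theory}
Graphs are undirected and have no loops, and subgraphs need not be induced. The \emph{symmetric shift graph} $\Sh^{sym}_n(A)$ has the injective $n$-tuples from $A$ as vertices. Distinct vertices $s,t$ are joined if $s_{i+1}=t_i$ for all $i<n-1$, or $t_{i+1}=s_i$ for all $i<n-1$. Being shift-rich depends only on the theory of a graph.

\begin{fact}\label{F:graphs}\leavevmode
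\begin{enumerate}
\item If $E=\bigcup_{i\in I}E_i$ then $\chi(V,E)\leq\prod_{i\in I}\chi(V,E_i)$.
\item \cite{EH} For infinite $\mu$ and $n\geq 1$, $\chi(\Sh_n(\beth_{n-1}(\mu)^+))>\mu$.
\item \cite[Proposition 3.2]{HKS1} If there is a homomorphism $\Sh_m(\omega)\to G$ for some $m\geq 1$, then $G$ is shift-rich.
\end{enumerate}
\end{fact}

We will use the following parity argument twice. Arguments of this kind appear in \cite[Section 3]{HKS1}.

\begin{lemma}\label{L:parity}
Let $H$ be a graph. If for every $n\geq1$ the non-isolated vertices of $H$ admit a homomorphism to some $\Sh_n^{sym}(A)$, then $H$ is bipartite.
\end{lemma}
\begin{proof}
Otherwise there are an odd $\ell$ and a closed walk of length $\ell$ in some $\Sh^{sym}_{2\ell+1}(A)$. Follow the middle entry of the first tuple along the walk. At each step its position changes by one, so it never drops out, and it ends at an odd distance from the middle. Thus it occurs twice in the first tuple, a contradiction.
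\end{proof}

\section{Finding Shift Graphs}\label{S:finding}
Throughout this section $G=(V,E)$ is an infinite graph, $T=\Th(G)$ is simple, and $\UU\succ G$. Independence, models and elementary maps refer to $\LL$ unless another language is named.

\subsection{Towers}
We first describe the configuration that produces a shift graph.

\begin{definition}\label{D:tower}
A \emph{tower} $(P_0,\dots,P_n;\sigma)$, where $n\geq1$, consists of small sets $P_0\subseteq\dots\subseteq P_n\subseteq\UU^{eq}$ and an elementary map $\sigma:P_n\to\UU^{eq}$ such that:
\begin{enumerate}
\item[(T1)] $\sigma$ is the identity on $P_0$, and $\sigma P_i\subseteq P_{i+1}$ for $i<n$;
\item[(T2)] $P_i\ind_{\sigma P_{i-1}}\sigma P_i$ for $1\leq i\leq n$;
\item[(T3)] every $P_i$ is a base.
\end{enumerate}
The tower \emph{carries an edge} if $a\E\sigma a$ for some vertex $a\in P_n$.
\end{definition}

\begin{lemma}\label{L:raise}
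Let $(P_0,\dots,P_n;\sigma)$ be a tower and let $P_{n+1}\supseteq P_n\cup\sigma P_n$ be a base. Then $\sigma$ extends to a map $\tau$ for which $(P_0,\dots,P_{n+1};\tau)$ is a tower.
\end{lemma}
\begin{proof}
Extend $\sigma$ to an elementary map on $P_{n+1}$. By extension, we can move its image over $\sigma P_n$ so that it becomes independent from $P_{n+1}$ over $\sigma P_n$.
\end{proof}

\begin{proposition}\label{P:tower}
If some tower carries an edge, then $G$ is shift-rich.
\end{proposition}
\begin{proof}
Let the tower have height $n$, and put $m=2n$. Repeating the bottom set and renumbering, we obtain a tower $(P_0,\dots,P_m;\sigma)$ with $P_0=\dots=P_n$, and a vertex $a\in P_m$ with $a\E\sigma a$. Put $P_{m+1}=P_m\cup\sigma P_m$.

Let $J$ be the set of increasing tuples from $\omega$ of length at most $m+1$. Well-order $J$ by putting the empty tuple first and comparing the others by last entry, then by length, then lexicographically. For nonempty $s\in J$, let $s^-$ be $s$ without its last entry and let $s^+$ be $s$ without its first entry. Both precede $s$. A \emph{segment} of $s$ is a possibly empty tuple of consecutive entries of $s$.

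We will construct elementary maps $e_s:P_{|s|}\to\UU^{eq}$, with images $Q_s$, such that whenever $|s|=\ell+1$:
\begin{enumerate}[(i)]
\item $e_s\res P_\ell=e_{s^-}$;
\item $e_s\circ\sigma\res P_\ell=e_{s^+}$;
\item $Q_s\ind_{Q_{s^-}Q_{s^+}}Q_{<s}$.
\end{enumerate}
This suffices. For $|s|=m+1$ the pair $(e_{s^-}(a),e_{s^+}(a))=e_s(a,\sigma a)$ is an edge. Hence $t\mapsto e_t(a)$ is a homomorphism $\Sh_m(\omega)\to\UU$, and Fact \ref{F:graphs}(3) applies.

For $|s|\leq n$ let $e_s$ be the identity on $P_0$; then (i)--(iii) are trivial. Fix $x<\omega$, and suppose that $e_s$ has been defined whenever all entries of $s$ are below $x$. Let $\mathcal T$ be the set of $t\in J$ with entries below $x$ and $n\leq|t|\leq m$. We must define $e_{tx}$ for $t\in\mathcal T$, where $tx$ is $t$ followed by $x$. Regard $\mathcal T$ as a finite forest in which $t'$ is a child of $t$ if $(t')^+=t$. Its roots are the tuples of length $n$. Put
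\[R_t=\bigcup\{Q_u:u\in\mathcal T\text{ and $u$ ends with $t$}\}.\]
By (ii), $Q_t\subseteq Q_{t'}$ for each child $t'$ of $t$. So if $t$ has children, then $R_t$ is the union of the sets $R_{t'}$.

\begin{claim}\label{C:children}
The sets $R_{t'}$, for $t'$ a child of $t$, are independent over $Q_t$.
\end{claim}
\begin{claimproof}
We may assume that $t$ has at least two children. Fix one, $t'$. Let $U$ be the set of segments of members of $\mathcal T$ ending with $t'$, and let $W$ be the set of segments of members of $\mathcal T$ ending with another child of $t$. Both sets are closed under $s\mapsto s^-$ and $s\mapsto s^+$. By (iii) and Lemma \ref{L:system}, it is enough to show that $Q_{U\cap W}=Q_t$.

Clearly $t\in U\cap W$. Let $s\in U\cap W$. If $s$ shares no entry with $t$, then $|s|\leq m-|t|\leq n$, so $Q_s=P_0\subseteq Q_t$. If $s$ is a segment of $t$, then $Q_s\subseteq Q_t$ by (i) and (ii). In the remaining case, $s$ contains the first entry of $t$ and an entry immediately before it. That entry would be the first entry of two different children of $t$, which is impossible.
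\end{claimproof}

We view a map $e:P_{\ell+1}\to\UU^{eq}$ as a tuple indexed by $P_{\ell+1}$. For $t\in\mathcal T$ of length $\ell$, the elementary maps on $P_{\ell+1}$ which extend $e_t$ are exactly the realizations of one complete type $q_t$ over $Q_t$.

\begin{claim}\label{C:types}
There are non-forking extensions $p_t\in S(R_t)$ of $q_t$, for $t\in\mathcal T$, with the following property. If $t'$ is a child of $t$ and $e'\models p_{t'}$, then $e'\circ\sigma\res P_{|t|+1}$ realizes $p_t\res R_{t'}$.
\end{claim}
\begin{claimproof}
We work from the leaves to the roots. For a leaf, $R_t=Q_t$ and we take $p_t=q_t$. Let $|t|=\ell$, let $t'$ be a child of $t$, let $e'\models p_{t'}$, and put $e=e'\circ\sigma\res P_{\ell+1}$. On $P_\ell$ the map $e$ agrees with $e_{t'}\circ\sigma$, so $e\models q_t$ by (ii). Applying $e'$ to $P_{\ell+1}\ind_{\sigma P_\ell}\sigma P_{\ell+1}$ gives $e\ind_{Q_t}Q_{t'}$. Since $p_{t'}$ does not fork over $Q_{t'}$, we also have $e\ind_{Q_{t'}}R_{t'}$. Hence $\tp(e/R_{t'})$ is a non-forking extension of $q_t$, and it does not depend on the choice of $e'$. The set $Q_t$ is a base, so by Claim \ref{C:children} these types have a common extension $p_t\in S(R_t)$ which does not fork over $Q_t$.
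\end{claimproof}

Now choose $e_{tx}\models p_t$ for $t\in\mathcal T$, in the order of $J$. Then (i) is automatic. If $t$ is a root, so is (ii), because both sides are the identity on $P_0$. Otherwise $e_{t^+x}\models p_{t^+}$ has already been chosen. For any $e\models p_t$, Claim \ref{C:types} says that $e\circ\sigma\res P_{|t|}$ and $e_{t^+x}$ have the same type over $R_t$. Moving $e$ by an automorphism over $R_t$, we get (ii).

In either case, move $e_{tx}$ once more, over $R_tQ_{t^+x}$, so that
\[Q_{tx}\ind_{R_tQ_{t^+x}}Q_{<tx}.\]
It still realizes $p_t$ and satisfies (ii). From $Q_{tx}\ind_{Q_t}R_t$ and $Q_{t^+x}\subseteq Q_{tx}$ we get $Q_{tx}\ind_{Q_tQ_{t^+x}}R_t$. Transitivity now gives (iii).
\end{proof}

\subsection{Simple Graphs}
We expand $G$ as in the proof of \cite[Proposition 3.2]{HKS3}. Fix a well-order $<$ of $V$. For $v\in V$ choose a countable set $D_v\subseteq V_{<v}$ with $v\ind_{D_v}V_{<v}$, and take it finite if $T$ is supersimple. Choose functions $F_i:V\to V$ with $\{F_i(v):i<\omega\}=D_v\cup\{v\}$. Let $G_1$ be an expansion of $(G,<,F_i)_{i<\omega}$ with Skolem functions, in a countable language $\LL_1$ containing a constant. We write $\Sk$ for the generated $\LL_1$-substructure.

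Let $G^*\succ G_1$, with its $\LL$-reduct elementarily embedded in $\UU$ over $G$. Every $\LL_1$-substructure of $G^*$ is a model. If $z,z'\in G^*$ are tuples of the same $\LL_1$-type, let $\sigma_{z,z'}:\Sk(z)\to\Sk(z')$ be the isomorphism taking $z$ to $z'$. For a map $\sigma$ and a set $Z\subseteq\dom(\sigma)$ put
\[Z^{(k)}=\{x:x,\sigma x,\dots,\sigma^kx\text{ are all defined and belong to }Z\}.\]
Part (1) of the next lemma is essentially proved in \cite{HKS3}.

\begin{lemma}\label{L:hulls}
Let $a\in V$ and $b\in G^*$ have the same $\LL_1$-type, and let $\sigma=\sigma_{a,b}$.
\begin{enumerate}
\item If $X,Y\subseteq\Sk(a)\cup\Sk(b)$ are closed under all $F_i$, then $X\ind_{X\cap Y}Y$.
\item Suppose that $Z\subseteq\Sk(a)$ is closed under all $F_i$ and that $\sigma$ is bounded on $Z$. Then for some $n\geq1$ the sets $P_i=Z^{(n-i)}$, $i\leq n$, and the map $\sigma\res Z$ satisfy \textup{(T1)} and \textup{(T2)}. If $Z$ is an $\LL_1$-substructure, they form a tower.
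\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $J=\Sk(a)\cup\Sk(b)$ is the union of two well-ordered subsets of $(G^*,<)$, so it is well-ordered. For $\gamma\in J$ put $D_\gamma=\{F_i(\gamma):i<\omega\}\setminus\{\gamma\}$. By Lemma \ref{L:system} it suffices to show that $\gamma\ind_{D_\gamma}J_{<\gamma}$.

Suppose not. By symmetry, there is an $\LL$-formula $\varphi$ such that the instance $\varphi(y,\gamma,F_0(\gamma),\dots,F_r(\gamma))$ forks over $D_\gamma$ and is satisfied by a tuple of elements below $\gamma$. Both properties depend only on the $\LL_1$-type of $\gamma$. This type is realized by some $v\in V$, and we contradict $v\ind_{D_v}V_{<v}$.

(2) Since $\sigma$ preserves $<$, the sequence $x,\sigma x,\sigma^2x,\dots$ is either constant or strictly monotone for as long as it is defined. Boundedness therefore gives $n\geq 1$ such that $\sigma$ is the identity on $Z^{(n)}$. By the definition,
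\[\sigma Z^{(k+1)}=Z^{(k)}\cap\sigma Z^{(k)}.\]
This gives (T1). As $\sigma$ commutes with the functions of $\LL_1$, the sets $Z^{(k)}$ and $\sigma Z^{(k)}$ are closed under all $F_i$, so (T2) follows from (1). For the same reason, if $Z$ is a substructure then so is each $Z^{(k)}$, and (T3) holds.
\end{proof}

Let $z,z'\in V^r$ have the same $\LL_1$-type. Call $q=\tp_{\LL_1}(z,z')$ \emph{long} if $\sigma_{z,z'}$ has long orbits in $\Sk(z)$. This depends only on $q$.

\begin{lemma}\label{L:long}
For every long $q$ there is $h_q:V^r\to2$ such that $h_q(z)\neq h_q(z')$ whenever $(z,z')\models q$.
\end{lemma}
\begin{proof}
For every $k$ there are terms $t_0,\dots,t_k$ such that $q$ says the following: the $t_i(z)$ are distinct, the $t_i(z')$ are distinct, and $t_{i+1}(z)=t_i(z')$ for $i<k$. So Lemma \ref{L:parity} applies to the graph on $V^r$ whose edges are the realizations of $q$.
\end{proof}

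For stable $G$ the following is the main theorem of \cite{HKS2}.

\begin{proposition}\label{P:beth2}
If $G$ is simple and $\chi(G)>\beth_2(\aleph_0)$, then $G$ is shift-rich.
\end{proposition}
\begin{proof}
Assign to $v\in V$ its $\LL_1$-type together with the values $h_q(v)$, for all long types $q$ of pairs of vertices. There are at most $\beth_2(\aleph_0)$ possible assignments, so two adjacent vertices $a,b$ receive the same one. Then $\tp_{\LL_1}(a,b)$ is not long. Lemma \ref{L:hulls}(2) with $Z=\Sk(a)$ gives a tower which carries an edge, and Proposition \ref{P:tower} applies.
\end{proof}

With only countably many colors available we use the following.

\begin{lemma}\label{L:edge}
Suppose that $\chi(G)>\aleph_0$, and let $G_2$ be an expansion of $G_1$ to a countable language $\LL_2$. Then there are $G^*\succ G_2$ and adjacent vertices $a\in V$ and $b\in G^*$ of the same $\LL_2$-type. In particular $\sigma_{a,b}$ is $\LL_2$-elementary.
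\end{lemma}
\begin{proof}
Otherwise, by compactness, every $a\in V$ satisfies an $\LL_2$-formula $\xi_a(x)$ which none of its neighbors satisfies. Then $a\mapsto\xi_a$ is a coloring with countably many colors.
\end{proof}

\begin{proposition}\label{P:simple-aleph1}
Let $G$ be simple with $\chi(G)>\aleph_0$. Then $G$ is shift-rich in each of the following cases:
\begin{enumerate}
\item $|V|$ does not have the long orbit property;
\item $G$ is supersimple.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $G_2$ expand $G_1$ by countably many relations witnessing the hypothesis, and take $a,b$ from Lemma \ref{L:edge}. The restriction of $\sigma_{a,b}$ to $\Sk(a)^{(1)}$ maps a subset of $V$ into $V$ and preserves these relations and their negations. Hence $\sigma_{a,b}$ is bounded on $\Sk(a)$. Apply Lemma \ref{L:hulls}(2) and Proposition \ref{P:tower}.

(2) Take $a,b$ from Lemma \ref{L:edge} with $G_2=G_1$, and let $\sigma=\sigma_{a,b}$. The set $M$ of fixed points of $\sigma$ is an $\LL_1$-substructure, hence a model. Since all $D_v$ are finite, induction along $<$ shows that the closure $A_0$ of $\{a\}$ under the $F_i$ is finite. So $\sigma$ is bounded on $Z=M\cup A_0$. Let $P_0,\dots,P_n$ be given by Lemma \ref{L:hulls}(2); note that $P_0=M$. Extend $\sigma$ to an automorphism of $\UU^{eq}$ and replace each $P_i$ by $\acl^{eq}(P_i)$. This preserves (T1) and (T2), as $\acl^{eq}(M)=\dcl^{eq}(M)$ is fixed pointwise. Now (T3) holds by Fact \ref{F:simple}(2), and we have a tower which carries an edge.
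\end{proof}

\subsection{Stable Graphs}
In the stable case $\sigma$ may have long orbits, and we will replace it by another map. We can keep only finitely many formulas under control while doing so, but we need to preserve the consistency of an entire $E$-type. The next lemma closes this gap. Its proof refines the usual rank argument for the density of isolated $\varphi$-types.

Let $K\subseteq2^I$. A \emph{tree of depth $k$} in $K$ consists of coordinates $i_\nu\in I$ for $\nu\in2^{<k}$ and points $p_\eta\in K$ for $\eta\in2^k$, such that $p_\eta(i_{\eta\res j})=\eta(j)$ for all $j<k$. The \emph{rank} of a nonempty $K$ is the supremum of the depths of its trees. For $W\subseteq I$ put $K\res W=\{q\res W:q\in K\}$.

\begin{lemma}\label{L:projections}
Let $K\subseteq2^I$ have finite rank and let $p\in K$. There is $N<\omega$ with the following property. If $K'\subseteq2^I$ is closed in the product topology and $K'\res W=K\res W$ for all $W\subseteq I$ with $|W|\leq N$, then $p\in K'$.
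\end{lemma}
\begin{proof}
For finite $W\subseteq I$ let $K_W=\{q\in K:q\res W=p\res W\}$. Choose $W_0$ so that the rank $k$ of $K_{W_0}$ is as small as possible, and put $N=|W_0|+k+1$. Let $K'$ be as in the statement. Since $K'$ is closed, it suffices to show that $K'$ meets $K_W$ for every finite $W\supseteq W_0$.

By minimality, $K_W$ contains a tree $(i_\nu,p_\eta)$ of depth $k$. For $\eta\in2^k$ put
\[W_\eta=W_0\cup\{i_{\eta\res j}:j<k\},\qquad K^\eta=\{q\in K:q\res W_\eta=p_\eta\res W_\eta\}\subseteq K_{W_0}.\]
If every $K^\eta$ had two distinct points, we could add a level and obtain a tree of depth $k+1$ in $K_{W_0}$. So $K^\eta=\{p_\eta\}$ for some $\eta$. Choose $q'\in K'$ agreeing with $p_\eta$ on $W_\eta$. For each $i\in I$, some point of $K$ agrees with $q'$ on $W_\eta\cup\{i\}$, and this point can only be $p_\eta$. Thus $q'=p_\eta\in K_W$.
\end{proof}

\begin{proposition}\label{P:stable}
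If $G$ is stable and $\chi(G)>\aleph_0$, then $G$ is shift-rich.
\end{proposition}
\begin{proof}
For $z,z'\in V^r$, let $S_r(z,z')$ hold if $q=\tp_{\LL_1}(z,z')$ is long and $h_q(z)=0$. Let $G_2$ expand $G_1$ by these relations. Take $a,b$ from Lemma \ref{L:edge}, and put $A=\Sk(a)\subseteq V$, $B=\Sk(b)$ and $\sigma=\sigma_{a,b}$.

\begin{claim}\label{C:two}
If $z$ is a finite tuple with $z,\sigma z,\sigma^2z\in A$, then $\sigma$ is bounded on $\Sk(z)$.
\end{claim}
\begin{claimproof}
The pairs $(z,\sigma z)$ and $(\sigma z,\sigma^2z)$ lie in $V$ and have the same $\LL_2$-type, and $\sigma\res\Sk(z)=\sigma_{z,\sigma z}$. If their common $\LL_1$-type $q$ were long, we would have $h_q(z)\neq h_q(\sigma z)$. Then exactly one of the two pairs would satisfy $S_r$.
\end{claimproof}

We descend twice to find such a tuple $z$, and then build two new levels over $\Sk(z)$.

By Lemma \ref{L:hulls}(1), $a$ is independent from $B$ over the model $A\cap B$. So there are an $\LL$-formula $\psi$ and a finite tuple $c\in A\cap B$ such that $a\E y\iff\psi(y,c)$ for all $y\in B$. In particular $\psi(b,c)$ holds. Put $d=\sigma^{-1}c$ and $D=\Sk(d)\subseteq A$. Then $\sigma D=\Sk(c)\subseteq A\cap B$. Applying $\sigma^{-1}$, we see that $\psi(a,d)$ holds and that
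\begin{equation}\label{eq:def}
a\E\sigma y\iff\psi(y,d)\qquad\text{for all }y\in D.
\end{equation}

For an elementary map $\pi:D\to\UU$, let $K(\pi)\subseteq2^D$ consist of the characteristic functions of the sets $\{y\in D:x\E\pi y\}$, where $x$ ranges over the solutions of $\psi(x,d)$ in $\UU$. This set is closed by saturation, and it has finite rank by Fact \ref{F:stable}(2). Let $p$ be the characteristic function of $\{y\in D:\psi(y,d)\}$. By \eqref{eq:def}, $p\in K(\sigma)$. Take $N$ from Lemma \ref{L:projections} for $K(\sigma)$ and $p$. For $u\subseteq N$ let
\[\delta_u(w;y_0,\dots,y_{N-1})\ :=\ \exists x\Big(\psi(x,w)\wedge\bigwedge_{i\in u}x\E y_i\wedge\bigwedge_{i\in N\setminus u}\neg(x\E y_i)\Big).\]

By Lemma \ref{L:hulls}(1) again, $d$ is independent from $\sigma D$ over the model $D\cap\sigma D$. So there are a finite tuple $z'\in D\cap\sigma D$ and $\LL$-formulas $\delta_u^*(\bar y,z')$ which define $\tp_{\delta_u}(d/\sigma D)$, for all $u\subseteq N$. Put $z=\sigma^{-1}z'$ and $Z=\Sk(z)$. Then $z,\sigma z\in D\subseteq A$ and $\sigma^2z\in\sigma D\subseteq A$. By Claim \ref{C:two} and Lemma \ref{L:hulls}(2), there is a tower $(P_0,\dots,P_n;\sigma\res Z)$ with $P_n=Z$. Since $Z\cup\sigma Z\subseteq D$, Lemma \ref{L:raise} extends it to a tower $(P_0,\dots,P_n,D;\tau)$.

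\begin{claim}\label{C:realize}
$p\in K(\tau)$.
\end{claim}
\begin{claimproof}
The formula $\delta_u^*(\bar y,z')$ is over the model $\sigma Z\subseteq\sigma D$, and it defines $\tp_{\delta_u}(d/\sigma Z)$. By (T2) we have $d\ind_{\sigma Z}\tau D$, so it also defines $\tp_{\delta_u}(d/\tau D)$. Since $z'=\sigma z=\tau z$, for all $\bar y\in D^N$ we get
\[\delta_u(d;\sigma\bar y)\iff\delta^*_u(\sigma\bar y,\sigma z)\iff\delta^*_u(\tau\bar y,\tau z)\iff\delta_u(d;\tau\bar y).\]
This says that $K(\tau)\res W=K(\sigma)\res W$ whenever $|W|\leq N$. The claim follows from the choice of $N$.
\end{claimproof}

By the claim there is $a'\in\UU$ such that $\psi(a',d)$ holds and
\[a'\E\tau y\iff\psi(y,d)\iff\psi(\tau y,\tau d)\qquad\text{for all }y\in D.\]
Thus $\psi(y,\tau d)$ defines the $E$-type of $a'$ over the model $\tau D$. Let $M$ be a model containing $D$, $\tau D$ and $a'$, and use Lemma \ref{L:raise} to obtain a tower $(P_0,\dots,P_n,D,M;\rho)$ with $\rho\supseteq\tau$. As $a'\ind_{\tau D}\rho M$, the formula $\psi(y,\tau d)$ also defines $\tp_E(a'/\rho M)$. Applying $\rho$ to $\psi(a',d)$ gives $\psi(\rho a',\tau d)$, and therefore $a'\E\rho a'$. This tower carries an edge, and Proposition \ref{P:tower} finishes the proof.
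\end{proof}

\section{Simple Counterexamples and Large Cardinals}\label{S:counter}
We now show that the set-theoretic hypothesis in Proposition \ref{P:simple-aleph1}(1) is needed.

\subsection{A Simple Theory}
The edges of our example split into the graphs of countably many functions and a bipartite remainder, and deleting more of the functions removes longer odd cycles. This pattern is adapted from Lambie-Hanson's construction of uncountably chromatic graphs whose finite subgraphs have slowly growing chromatic numbers \cite{LH}; see also \cite{KS}. He uses Specker graphs, which require a linear order. We use symmetric shift graphs and make the edges generic, so that the theory is simple.

Let $\LL_*$ consist of $E$ and of unary function symbols $g_j$ ($j<\omega$) and $u_{k,i}$ ($i\leq k<\omega$). Let $\theta_k(x,y)$ say that the elements $u_{k,i}(x)$, $i\leq k$, are distinct, that the elements $u_{k,i}(y)$, $i\leq k$, are distinct, and that $u_{k,i+1}(x)=u_{k,i}(y)$ for all $i<k$. Let $T_\forall$ be the universal theory saying that $E$ is a graph and that, for each $k<\omega$,
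\begin{equation}\label{eq:axiom}
x\E y\ \longrightarrow\ \theta_k(x,y)\vee\theta_k(y,x)\vee\bigvee_{j<k}\big(g_j(x)=y\vee g_j(y)=x\big).
\end{equation}
Call a pair $\{x,y\}$ a \emph{$g_j$-pair} if $g_j(x)=y$ or $g_j(y)=x$. Call it \emph{$j$-shifted} if $\theta_k(x,y)\vee\theta_k(y,x)$ holds for every $k\leq j$. A $j$-shifted $g_j$-pair satisfies the right side of \eqref{eq:axiom} for every $k$.

All functions are unary and all axioms have at most two variables. So $T_\forall$ has joint embedding and amalgamation: take the union of the two structures, disjoint over their common part, and add no edges.

\begin{lemma}\label{L:completion}
$T_\forall$ has a model companion $T_*$. It is complete, eliminates quantifiers and is simple.
\end{lemma}
\begin{proof}
Fix a quantifier-free formula $\varphi(\bar x,y)$. Call a tuple $\bar a$ in a model of $T_\forall$ \emph{solvable} if $\varphi(\bar a,y)$ has a solution in some extension of that model satisfying $T_\forall$.

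\begin{claim}
Every solvable tuple satisfies a quantifier-free formula $\xi(\bar x)$ all of whose realizations in models of $T_\forall$ are solvable.
\end{claim}
\begin{claimproof}
Let $N\models T_\forall$ satisfy $\varphi(\bar a,b)$, and let $A$ be the substructure generated by $\bar a$. Let $X\subseteq N$ be the finite set consisting of $\bar a$, $b$ and the values at $(\bar a,b)$ of all subterms of $\varphi$. Let $\Sigma$ be the set of function symbols in $\varphi$, and let $\mathcal E$ be the set of edges inside $X$ which have an endpoint outside $A$.

We attach a number $j_e$ to each $e\in\mathcal E$. If $e$ is a $g_j$-pair for some $j$, let $j_e$ be the least such $j$ and add $g_{j_e}$ to $\Sigma$. Call the other edges in $\mathcal E$ \emph{free}. Write each free edge as $e=\{v_e,w_e\}$ with $v_e\notin A$, and give the free edges distinct numbers $j_e$ with $g_{j_e}\notin\Sigma$. By \eqref{eq:axiom}, every $e\in\mathcal E$ is $j_e$-shifted. Add to $\Sigma$ all $u_{k,i}$ such that $k\leq j_e$ for some $e\in\mathcal E$, and put
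\[Y=X\cup\{f(v):f\in\Sigma,\ v\in X\}.\]
Each element of the finite set $Y\cap A$ is the value of a term in $\bar a$. Using these terms, let $\xi(\bar x)$ record all equalities, inequalities, edges and non-edges on $Y\cap A$, and all true equations $f(v)=w$ with $f\in\Sigma$ and $v,w\in Y\cap A$.

Suppose that $\bar a'$ satisfies $\xi$ in $A'\models T_\forall$. We get an injection $\iota:Y\cap A\to A'$ which takes $\bar a$ to $\bar a'$ and preserves the recorded data. Let $N'$ be the disjoint union of $A'$ and $Y\setminus A$, and extend $\iota$ by the identity on $Y\setminus A$. The edges of $N'$ are those of $A'$ together with the pairs $\iota(e)$, $e\in\mathcal E$. On the new points define
\[f(v)=\iota(f^N(v))\quad(f\in\Sigma,\ v\in X\setminus A),\qquad g_{j_e}(v_e)=\iota(w_e)\quad(e\text{ free}),\]
and put $f(v)=v$ in all other cases. These requirements do not conflict, by the choice of the $j_e$.

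The map $\iota$ is injective on $Y$. On $X$ it commutes with every $f\in\Sigma$ and preserves edges and non-edges. Hence $N'\models\varphi(\bar a',\iota b)$. Moreover, each new edge $\iota(e)$ is a $j_e$-shifted $g_{j_e}$-pair, so $N'\models T_\forall$.
\end{claimproof}

By amalgamation and compactness, every unsolvable tuple satisfies a quantifier-free formula which implies $\neg\exists y\varphi$ modulo $T_\forall$. Together with the claim and compactness, this shows that solvability is expressed by a single quantifier-free formula $\varphi^*(\bar x)$. Let $T_*$ consist of $T_\forall$ and the axioms $\varphi^*\to\exists y\varphi$, for all $\varphi$. It eliminates quantifiers and holds in every existentially closed model of $T_\forall$, so it is the model companion. It is complete by joint embedding.

For simplicity we apply Fact \ref{F:simple}(3). Write $\langle A\rangle$ for the substructure generated by $A$, so that $\langle AB\rangle=\langle A\rangle\cup\langle B\rangle$. Declare $A$ independent from $B$ over $C$ if $\langle A\rangle\cap\langle B\rangle\subseteq\langle C\rangle$. Invariance, symmetry, transitivity and finite character are immediate. Local character holds because finite sets generate countable substructures. Extension follows from disjoint amalgamation and quantifier elimination.

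For the independence theorem, let $B_1,B_2$ be substructures whose intersection is a model $M$. Let $a_1\equiv_Ma_2$, with $a_i$ independent from $B_i$ over $M$. Identify the sets $\langle a_i\rangle\setminus M$ with one new set $X$, by the isomorphism over $M$ taking $a_1$ to $a_2$. Put a structure on $B_1\cup B_2\cup X$ by keeping the given structure on $B_1\cup B_2$ and copying $\langle a_iB_i\rangle$ onto $X\cup B_i$. These three substructures agree on their overlaps, and any two points lie in one of them. So the result satisfies $T_\forall$. Embedding it in the monster model over $B_1\cup B_2$ gives the required tuple.
\end{proof}

\begin{proposition}\label{P:example}\leavevmode
\begin{enumerate}
\item Every model of $T_\forall$ has chromatic number at most $2^{\aleph_0}$.
\item If $\lambda$ has the long orbit property, then $T_*$ has a model of cardinality at most $\lambda^{\aleph_0}$ with uncountable chromatic number.
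\end{enumerate}
\end{proposition}
\begin{proof}
(1) For each $j$, the edges which are $g_j$-pairs form a $3$-colorable graph, since each of its finite subgraphs has a vertex of degree at most $2$. The remaining edges are $k$-shifted for every $k$, so they form a bipartite graph by Lemma \ref{L:parity}. Apply Fact \ref{F:graphs}(1).

(2) It is enough to find such a model of $T_\forall$. Let $I=\{(k,i):i\leq k<\omega\}$ and $I_j=\{(k,i)\in I:k\leq j\}$. For $x,y\in\lambda^I$ write $x\to_jy$ if, for every $k\leq j$, the tuples $(x(k,i))_{i\leq k}$ and $(y(k,i))_{i\leq k}$ are injective and $x(k,i+1)=y(k,i)$ for all $i<k$. This depends only on $x\res I_j$ and $y\res I_j$.

By recursion on $\alpha<\omega_1$, let $W_\alpha$ be the set of all triples $v=(\alpha,x_v,\gamma_v)$ such that $x_v\in\lambda^I$, $\gamma_v$ is a partial function from $\omega$ to $\bigcup_{\beta<\alpha}W_\beta$, and $x_v\to_jx_{\gamma_v(j)}$ for all $j\in\dom(\gamma_v)$. Let $M$ be the disjoint union of $\lambda$ and $W=\bigcup_{\alpha<\omega_1}W_\alpha$. For $v\in W$ put $u_{k,i}(v)=x_v(k,i)$. For $j\in\dom(\gamma_v)$ put $g_j(v)=\gamma_v(j)$ and join $v$ to $\gamma_v(j)$. There are no other edges, and in all other cases the functions fix their argument. Every edge is a $j$-shifted $g_j$-pair for some $j$, so $M\models T_\forall$. Also $|M|\leq\lambda^{\aleph_0}$.

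Suppose that $c:M\to\omega$ is a coloring. For each $j$, the set
\[Y_j=\{x_v\res I_j:v\in W,\ c(v)=j\}\]
is a relation of finite arity on $\lambda$. Let $f$ be a partial automorphism of $(\lambda,Y_j)_{j<\omega}$ with long orbits. For each $k$ choose distinct $\xi_{k,0},\dots,\xi_{k,k+1}$ with $f(\xi_{k,i})=\xi_{k,i+1}$ for $i\leq k$. Put $x(k,i)=\xi_{k,i}$ and $y=f\circ x$. Then for every $j$ we have $x\to_jy$, and $x\res I_j\in Y_j$ implies $y\res I_j\in Y_j$.

For each $j$ with $x\res I_j\in Y_j$, choose $\gamma(j)\in W$ of color $j$ with $x_{\gamma(j)}\res I_j=y\res I_j$. For large enough $\alpha<\omega_1$, the triple $v=(\alpha,x,\gamma)$ belongs to $W$. Let $j=c(v)$. Then $v$ itself witnesses that $x\res I_j\in Y_j$. So $\gamma(j)$ is defined, and it is a neighbor of $v$ of the same color, a contradiction.
\end{proof}

\subsection{The Long Orbit Property}
The relation $\lambda\to(\omega)^{<\omega}_2$ means that for every $c:[\lambda]^{<\omega}\to2$ there is an infinite $X\subseteq\lambda$ such that $c$ is constant on each $[X]^n$. The least such $\lambda$, if there is one, is the \emph{$\omega$-Erd\H{o}s cardinal}. By results of Silver it is inaccessible, and every structure on it in a countable language has an increasing $\omega$-sequence of indiscernibles; see \cite[Sections 7 and 9]{Kan}. The condensation argument below is of the kind used for the free subset problem in \cite{DP}.

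\begin{proposition}\label{P:strength}
The $\omega$-Erd\H{o}s cardinal has the long orbit property. If $\lambda$ has the long orbit property, then $\lambda\to(\omega)_2^{<\omega}$ holds in $\mathbf L$.
\end{proposition}
\begin{proof}
For the first statement, send each member of a sequence of indiscernibles to the next one.

A structure has a partial automorphism with long orbits exactly when it has a chain $f_0\subseteq f_1\subseteq\cdots$ of finite partial automorphisms such that $f_k$ has an orbit with more than $k$ points. This says that a certain tree is ill-founded, which is absolute. So the long orbit property passes down to $\mathbf L$, and from now on we work in $\mathbf L$.

Suppose that $c$ is the $<_{\mathbf L}$-least counterexample to $\lambda\to(\omega)_2^{<\omega}$. Both $\lambda$ and $c$ are definable without parameters in $H=\mathbf L_{\lambda^+}$. Apply the long orbit property to the relations on $\lambda$ which are definable in $H$ without parameters. We get a partial elementary map $f$ of $H$ with long orbits in $\lambda$. Since $H$ has definable Skolem functions, $f$ extends to an elementary map $\sigma:Z\to H$, where $Z$ is the Skolem hull of $\dom(f)$.

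The sets $Z^{(k)}$ form a decreasing chain of elementary substructures of $H$. By condensation $Z^{(k)}\cong\mathbf L_{\gamma_k}$, and the ordinals $\gamma_k$ are non-increasing. Fix $k$ with $\gamma_k=\gamma_{k+1}=\gamma$. The inclusion and $\sigma$ are two elementary embeddings $Z^{(k+1)}\to Z^{(k)}$, and they differ at an ordinal below $\lambda$ because $f$ has long orbits. After collapsing, one of them becomes an elementary $j:\mathbf L_\gamma\to\mathbf L_\gamma$ which moves an ordinal below the collapse $\bar\lambda$ of $\lambda$.

Let $\kappa_0$ be the least ordinal moved by $j$, and put $\kappa_{r+1}=j(\kappa_r)$. This sequence is increasing, and it stays below $\bar\lambda$ since $j(\bar\lambda)=\bar\lambda$. For every formula $\varphi$,
\[\mathbf L_\gamma\models\forall\bar\xi<\kappa_r\,\big(\varphi(\bar\xi,\kappa_r,\dots,\kappa_{r+m})\leftrightarrow\varphi(\bar\xi,\kappa_{r+1},\dots,\kappa_{r+m+1})\big).\]
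For $r=0$ this is elementarity of $j$, and the general case follows by applying $j^r$. So the type of an increasing tuple of the $\kappa_i$ does not change when all indices $\geq r$ are raised by one. Every increasing $n$-tuple of indices arises from $(0,\dots,n-1)$ by such moves, so the $\kappa_i$ are indiscernible. Their preimages in $Z^{(k)}$ form an infinite homogeneous set for $c$, a contradiction.
\end{proof}

\begin{corollary}\label{C:equivalence}
The following are equivalent:
\begin{enumerate}
\item Some cardinal has the long orbit property.
\item There is a simple graph $G$ with $\chi(G)>\aleph_0$ such that $\chi(H)\leq2^{\aleph_0}$ for every graph $H$ whose finite subgraphs all embed in $G$.
\item Some simple graph of uncountable chromatic number is not shift-rich.
\end{enumerate}
These statements follow from, and are equiconsistent with, the existence of an $\omega$-Erd\H{o}s cardinal. Their negation is consistent relative to \textup{ZFC}.
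\end{corollary}
\begin{proof}
$(1)\implies(2)$. Let $G$ be the graph of the model in Proposition \ref{P:example}(2). It is simple, being a reduct of a model of $T_*$. By compactness, any $H$ as in (2) is a subgraph of a model of $T_*$, so Proposition \ref{P:example}(1) applies.

$(2)\implies(3)$ follows from Fact \ref{F:graphs}(2), and $(3)\implies(1)$ is Proposition \ref{P:simple-aleph1}(1).

The assertions about Erd\H{o}s cardinals follow from Proposition \ref{P:strength}. That proposition also shows that (1) fails in any model of the axiom of constructibility with no inaccessible cardinal.
\end{proof}

\section{The Chromatic Spectrum}\label{S:spectrum}
Following \cite[Section 4]{HKS3}, let $\ch_T(\mu)$ be the least cardinality of a model of $T$ with chromatic number at least $\mu$, or $\infty$ if there is no such model.

\begin{proposition}
Let $T$ be a complete simple theory of infinite graphs. The following are equivalent:
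\begin{enumerate}
\item The models of $T$ are shift-rich.
\item $\ch_T(\mu)<\beth_\omega(\mu)$ for every infinite $\mu$.
\item $\ch_T(\beth_2(\aleph_0)^+)<\infty$.
\end{enumerate}
If $T$ is stable or supersimple, or if no cardinal has the long orbit property, one may add:
\begin{enumerate}
\item[(4)] $\ch_T(\aleph_1)<\infty$.
\end{enumerate}
If $\lambda$ is the least cardinal with the long orbit property, then $\ch_T(\aleph_1)\geq\lambda$ for every simple $T$ failing \textup{(1)}, and $\ch_T(\aleph_1)\leq\lambda^{\aleph_0}$ for some such $T$.
\end{proposition}
\begin{proof}
Under (1), there is $n$ such that each $\Sh_n(\beth_{n-1}(\mu)^+)$ embeds in a model of $T$ of the same cardinality. This gives (2) by Fact \ref{F:graphs}(2). Clearly (2) implies (3) and (4). The converses are Propositions \ref{P:beth2}, \ref{P:simple-aleph1} and \ref{P:stable}. The last sentence follows from Propositions \ref{P:simple-aleph1}(1) and \ref{P:example}.
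\end{proof}

Thus a stable theory of graphs has either only countably chromatic models, or models of arbitrarily large chromatic number. For simple theories we do not know whether the bound in (3) is the best possible.

\begin{question}
Does ZFC prove that every simple graph with $\chi(G)>2^{\aleph_0}$ is shift-rich? Is every NSOP$_1$ graph of sufficiently large chromatic number shift-rich?
\end{question}

\appendix
\section{An NIP Example}\label{A:NIP}
Our example is a transfinite relative of the Burling graphs, in their description by trees \cite{PT}. We exclude shift graphs by an argument of Hajnal and Komj\'ath \cite{HK}.

\begin{lemma}\label{L:walks}
Suppose that $G$ has an orientation with at most one directed walk from any vertex to any vertex. Then $G$ is not shift-rich.
\end{lemma}
\begin{proof}
Embed $\Sh_n(r)$ in $G$, with $r$ large. Its edges correspond to the $(n+1)$-subsets of $r$. By Ramsey's theorem there are $i_0<\dots<i_{2n}$ on which all edges point forward, or all point backward. We can pass from $(i_0,\dots,i_{n-1})$ to $(i_{n+1},\dots,i_{2n})$ in $n+1$ shifts using $i_n$, or in $n$ shifts omitting it. This gives two directed walks with the same ends.
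\end{proof}

A \emph{meet-tree} is a meet-semilattice in which the predecessors of each element form a chain. Finite meet-trees have strong amalgamation \cite[Section 5.9]{KSW}, and by compactness so do all meet-trees. Their model companion is the $\aleph_0$-categorical theory of dense meet-trees \cite[Section 2.3.1]{Sim}. By \cite[Theorem 5]{Win}, a model complete theory which eliminates $\exists^\infty$ has a model companion in any larger language. So the theory of meet-trees with an arbitrary unary function $f$ has a model companion $T_f$. Strong amalgamation of trees gives amalgamation of trees with $f$, and hence $T_f$ eliminates quantifiers.

\begin{proposition}\label{P:NIP}
For every infinite cardinal $\kappa$ there is an NIP graph with a stable edge relation which has chromatic number greater than $\kappa$ and is not shift-rich.
\end{proposition}
\begin{proof}
Let $\mu=2^\kappa$, and let $M\models T_f$ be $\mu^+$-saturated.

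\begin{claim}
$M$ has NIP.
\end{claim}
\begin{claimproof}
Adding a point to a finite meet-closed set and closing under meets adds at most two points. Over a nonempty meet-closed set of size $s$ there are at most $4s$ quantifier-free $1$-types in the tree language. Indeed, a point is a node, lies on the open edge below a node (possibly the root), starts a new branch at a node, or starts a new branch inside such an edge.

For finite $X\subseteq M$ let $X_0$ be its meet closure, and let $X_{r+1}$ be the meet closure of $X_r\cup f(X_r)$. Let $B$ be finite and nonempty, let $a$ be a tuple, and put $N_r=(Ba)_r\setminus B_r$. Then $|B_r|\leq4^{r+1}|B|$. Also $|N_r|\leq4^{r+1}|a|$, because $(Ba)_{r+1}$ lies in the meet closure of $B_{r+1}\cup N_r\cup f(N_r)$.

Let $\varphi(x,y)$ be quantifier-free, with $f$ nested at most $r$ times. At $a$ and parameters from $B$, all its subterms take values in $B_r\cup N_r$. By induction on terms, $\tp_\varphi(a/B)$ is therefore determined by the quantifier-free tree type over $B_{r+1}$ of a tuple listing $a$, the elements of $N_r$ and their images under $f$. The length of this tuple is bounded independently of $B$. So the number of $\varphi$-types over $B$ is polynomial in $|B|$, and $\varphi$ has NIP.
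\end{claimproof}

Write $x\to y$ if $x<y$ and $f(x)\wedge f(y)=y$. Let $H$ be the underlying undirected graph on $M$.

\begin{claim}\label{C:unique}
There is at most one directed walk from any vertex to any vertex.
\end{claim}
\begin{claimproof}
Directed walks are strictly increasing. So it suffices to show that the second vertex $y$ of a directed walk from $x$ to $z$ is $f(x)\wedge z$. Certainly $y\leq f(x)\wedge z$, with equality if $y=z$. Otherwise let $y'$ be the next vertex, so that $y<y'\leq f(y)\wedge z$. The elements $y'$ and $f(x)\wedge z$ lie below $z$, so they are comparable. If both were above $y$, the smaller one would contradict $f(x)\wedge f(y)=y$.
\end{claimproof}

\begin{claim}
$\chi(H)>\mu$.
\end{claim}
\begin{claimproof}
Suppose that $c:M\to\mu$ is a coloring. Put
\[S(w)=\{c(y):w<y\leq f(y)\}.\]
This set shrinks as $w$ grows, and by saturation every chain of size at most $\mu$ has an upper bound. Go through the colors in turn, moving up in the tree so as to remove the current color from $S$ whenever this is possible. We reach a point $w$ with $S(w')=S(w)$ for all $w'\geq w$.

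Enumerate $S(w)$ as $\langle\gamma_\xi:\xi<\nu\rangle$, where $\nu\leq\mu$. Choose an increasing chain $w<w_0<y_0<w_1<y_1<\dots<w_\nu$ such that
\[c(y_\xi)=\gamma_\xi,\qquad y_\xi\leq f(y_\xi),\qquad w_{\xi+1}\wedge f(y_\xi)=y_\xi.\]
Here $y_\xi$ exists because $S(w_\xi)=S(w)$, and $w_{\xi+1}$ exists because the tree branches at every point. Then $w_\nu\wedge f(y_\xi)=y_\xi$ for all $\xi<\nu$. Since $M$ is existentially closed, there is $x$ with $w<x<w_0$ and $f(x)=w_\nu$. Now $c(x)\in S(w)$ and $x\to y_\xi$ for every $\xi<\nu$, a contradiction.
\end{claimproof}

Let $G$ be the graph whose vertices are the pairs $(x,y)$ with $x\to y$, with an edge directed from $(x,y)$ to each vertex $(y,z)$. It is definable in $M$, so it has NIP. Its edge relation is a Boolean combination of equalities between coordinates, so it is stable. A directed walk in $G$ from $(x,y)$ to $(x',y')$ is the sequence of arcs of a directed walk from $x$ to $y'$. Hence $G$ is not shift-rich, by Claim \ref{C:unique} and Lemma \ref{L:walks}.

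Finally, given a coloring of $G$, assign to each $x\in M$ the set of colors of the vertices $(x,y)$. If $x\to y$, then the color of $(x,y)$ belongs to the set of $x$ and not to the set of $y$. So this is a coloring of $H$, and $2^{\chi(G)}\geq\chi(H)>2^\kappa$. Thus $\chi(G)>\kappa$.
\end{proof}

\end{document}
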